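\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{introTheorems}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1} \thmnote{#3}}
\theoremstyle{introTheorems}
\newtheorem{introTheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\operatorname{Vect}}
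\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ass}{\mathfrak{a}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LM}{\mathcal{G\!LM}}

\begin{document}

\title[Lattice Orbifolds from Finite Tambara-Yamagami Categories]{$\Z_2$-Crossed Extensions and Lattice Orbifolds\\from Finite Tambara-Yamagami Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo, Lentner and Möller constructed braided $\Z_2$-crossed extensions $\Vect_\Gamma\oplus\Vect_{\Gamma/2\Gamma}$ of pointed modular categories and identified them with the categories of twisted modules of lattice vertex operator algebras under a lift of $-\id$. We give short proofs of both results.

For the first, we show that their category inherits all its coherence identities from a finite Tambara-Yamagami category with a possibly degenerate braiding. For the second, we show that the extension is determined by the square of the twist on the twisted sector. This argument applies to every positive-definite, even lattice.
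\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $L$ be a positive-definite, even lattice with discriminant form $(\Gamma,Q)$, and let $G\cong\Z_2$ act on the lattice vertex operator algebra $\V_L$ by a lift of $-\id$. The untwisted and twisted $\V_L$-modules form a braided $G$-crossed extension $\Rep^G(\V_L)$ of the pointed category $\Vect_\Gamma^Q$. Its equivariantisation is the module category of the orbifold $\V_L^G$, whose fusion rules were found in \cite{ADL05}. If $|\Gamma|$ is odd, the extension is a Tambara-Yamagami category \cite{TY98}; see \cite{Bis18,EG23,GLM24a,GR24}.

The main result of Galindo, Lentner and Möller \cite{GLM24a} describes this extension, with all coherence data, when $|\Gamma|$ may be even. It has two parts. Their Theorem~6.1 says that certain explicit formulae define a $\Z_2$-crossed ribbon category. Their Theorem~8.1 identifies this category with $\Rep^G(\V_L)$ when $L$ is \emph{strongly even}, i.e.\ $\langle L,L\rangle\subset2\Z$.

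They find the formulae by condensing an infinite Tambara-Yamagami category on $\R^d$. That step is heuristic, so the axioms are verified directly in a second article \cite{GLM24b}. This is the only earlier proof we know of. (Tambara-Yamagami categories on $\R^d$ have since been constructed analytically \cite{Mar25,Mar26}.)

Our starting point is that $\R^d$ can be replaced by the \emph{finite} group $L^*\!/2L$ with the quadratic form $\e(\langle v,v\rangle/4)$. The neutral component of the resulting Tambara-Yamagami category has a degenerate braiding, but this does no harm. The category of \cite{GLM24a} receives a functor from it, and the axioms descend along that functor. What remains to be checked are fifteen signs, all governed by one identity, and one character sum.

\subsection{Outline}

Section~\ref{sec_crossed} fixes the definitions and contains the descent lemma. Section~\ref{sec_TY} recalls the Tambara-Yamagami categories. In Section~\ref{sec_even} we prove the first part of the result.

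\begin{introTheorem}[\ref{thm_even}]
For every discriminant form $(\Gamma,Q)$ and $\eps\in\{\pm1\}$, the formulae in Table~\ref{tab_data} define a $\Z_2$-crossed ribbon fusion category
\[
\LM(\Gamma,\sigma,\omega,\delta,\eps\,|\,q,\alpha,\beta)=\Vect_\Gamma\oplus\Vect_{\Gamma/2\Gamma}
\]
extending $\Vect_\Gamma^Q$. Its quantum dimensions are positive if and only if $\alpha\beta=\eps$.
\end{introTheorem}

In Section~\ref{sec_twist} we characterise these categories by their twists. In Section~\ref{sec_VOA} we deduce the second part, now for all even lattices.

\begin{introTheorem}[\ref{thm_lattice}]
For every positive-definite, even lattice $L$, there is an equivalence of $\Z_2$-crossed ribbon categories
\[
\Rep^G(\V_L)\cong\LM(\Gamma,\sigma,\omega,\delta,\eps\,|\,q,\alpha,\eps/\alpha)
\]
with an explicit sign $\eps$. For strongly even $L$ and the data read off from $L$, the sign is $+1$.
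\end{introTheorem}

In \cite{GLM24a}, the categorical action of $G$ on $\Rep(\V_L)$ is computed through an infinite condensation, and this is where strong evenness enters. We recover the action from the conformal weights of the twisted modules instead.

Several ingredients are not ours. The formulae and their input data are from \cite{GLM24a,GLM24b}. So is the idea of obtaining them from a Tambara-Yamagami category, and the signs \eqref{eq_J} below are finite versions of the identifications $\iota$ in Section~6.2 of \cite{GLM24a}. Combining the classification in \cite{ENO10} with the twist to fix $\eps$ is also their strategy. The role of $L/2L$ in the twisted sector goes back to \cite{FLM88}. That invariants of twisted objects can detect the composition structure of an action is observed in examples in \cite{BBCW19}.

We use no result proved in \cite{GLM24a,GLM24b}. In particular, we do not need the general condensation theorem, Theorem~5.1 in \cite{GLM24a}. The only coherence identity we quote is the classical pentagon of \cite{TY98}.

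\subsection{Notation}

We work over $\C$ and put $\e(x)=e^{2\pi\mathrm{i}x}$ and $G=\langle g\rangle\cong\Z_2$. A \emph{discriminant form} $(\Gamma,Q)$ is a finite, abelian group with a quadratic form $Q\colon\Gamma\to\C^\times$ whose bimultiplicative form $B_Q(a,b)=Q(a+b)/Q(a)Q(b)$ is nondegenerate. The pointed braided category $\Vect_\Gamma^Q$ has simple objects $\C_a$ with self-braiding $Q(a)$. For an even lattice, $\Gamma=L^*\!/L$ and $Q(v+L)=\e(\langle v,v\rangle/2)$.

\section{$\Z_2$-Crossed Ribbon Categories}\label{sec_crossed}

This section collects the general facts that we need.

\subsection{Definitions}

We follow \cite{Tur00,Kir04}. A \emph{braided $G$-crossed fusion category} is a faithfully graded fusion category $\cC=\cC_1\oplus\cC_g$, with associator $\ass\colon(U\otimes V)\otimes W\to U\otimes(V\otimes W)$, together with:
\begin{enumerate}
\item a graded tensor functor $g\colon\cC\to\cC$ with tensor structure $\tau\colon g(U\otimes V)\to gU\otimes gV$, and a monoidal isomorphism $T_2\colon\id\to g^2$ with $gT_2=T_2g$;
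\item natural isomorphisms $c_{U,V}\colon U\otimes V\to hV\otimes U$ for $U\in\cC_h$, preserved by $g$ and satisfying the hexagon identities
\begin{align}
\ass\circ c_{U,V\otimes W}\circ\ass&=(1\otimes c)\circ\ass\circ(c\otimes1),\label{eq_hex1}\\
\ass^{-1}\circ c_{U\otimes V,W}\circ\ass^{-1}&=(c\otimes1)\circ\ass^{-1}\circ(1\otimes c).\label{eq_hex2}
\end{align}
\end{enumerate}
Here and in the next formulae, $\tau$ and $T_2$ are suppressed. A \emph{twist} is a natural isomorphism $\theta_U\colon U\to hU$, $U\in\cC_h$, with $\theta_\unit=\id$, $g\theta_U=\theta_{gU}$ and
\begin{equation}\label{eq_twist}
\theta_{U\otimes V}=(\theta\otimes\theta)\circ c_{hV,U}\circ c_{U,V}.
\end{equation}
It is a \emph{ribbon} structure if also $\theta_{U^*}=h(\theta_U^*)$. The quantum dimension is
\[
\dim U=h(\ev_U)\circ c_{hU,U^*}\circ(\theta_U\otimes1)\circ\coev_U.
\]
We call a $G$-crossed ribbon category \emph{positive} if all its simple objects have positive dimension.

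\begin{lem}\label{lem_positive}
An equivalence of braided $G$-crossed categories between positive $G$-crossed ribbon fusion categories preserves the twists.
\end{lem}
\begin{proof}
By \eqref{eq_twist}, two twists differ by a monoidal automorphism $\lambda$ of the identity functor. Its values on simple objects form a finite set closed under products, so they are roots of unity. The value $\lambda_U$ is also the ratio of the two dimensions of $U$. Hence $\lambda=1$.
\end{proof}

We quote two general theorems in Section~\ref{sec_twist}. First, every braided $G$-crossed category is equivalent to a strict one, in which $\ass$, $\tau$ and $T_2$ are identities \cite{Gal17}. The second is the following.

\begin{thm}[{\cite[Theorems~1.1, 7.12 and 8.9]{ENO10}}]\label{thm_ENO}
Fix an action of $G$ on a nondegenerate braided fusion category $\cB$ by braided autoequivalences, up to isomorphism. The equivalence classes of braided $G$-crossed extensions of $\cB$ inducing this action, if there are any, form a torsor over $H^3(G,\C^\times)\cong\Z_2$. In particular, there are at most two.
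\end{thm}

\subsection{Descent of the Axioms}

The next lemma is a form of a familiar principle for dominant functors. Let $\cT$ be a braided $G$-crossed fusion category with a twist, with strict unit and with $T_2=\id$. Let $\cD$ be a $G$-graded, finite, semisimple category with a graded bilinear product $\otimes$, a simple strict unit $\unit$ and a graded linear functor $g$ with $g^2=\id$. Let $\ass,\tau,c,\theta$ be natural transformations in $\cD$ with the sources and targets above. No axioms are assumed for them.

\begin{lem}\label{lem_descent}
Let $F\colon\cT\to\cD$ be a graded linear functor with $F\unit=\unit$ and $Fg=gF$, such that every simple object of $\cD$ is a summand of some $FU$. Let $J\colon FU\otimes FV\to F(U\otimes V)$ be a natural isomorphism that is the identity if $U$ or $V$ is $\unit$. Suppose that
\begin{equation}\label{eq_descent}
\begin{aligned}
F(\ass)\circ J\circ(J\otimes1)&=J\circ(1\otimes J)\circ\ass,&\qquad F(\tau)\circ g(J)&=J\circ\tau,\\
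F(c)\circ J&=J\circ c,& F(\theta)&=\theta.
\end{aligned}
\end{equation}
Then $\cD$ is a braided $G$-crossed fusion category with $T_2=\id$ and twist $\theta$.
\end{lem}
\begin{proof}
By \eqref{eq_descent}, the four transformations are invertible on objects of the form $FU$, and hence on their summands.

Apart from rigidity, each axiom is a diagram of natural transformations built from $\ass,\tau,c,\theta$. Evaluate it on homogeneous objects $FU_1,\dots,FU_n$. Iterating $J$ identifies each vertex with the image under $F$ of the corresponding vertex in $\cT$. By \eqref{eq_descent} and naturality, the same holds for each edge. So the diagram commutes. By naturality it then commutes on all summands of the $FU_i$, and hence on all objects.

Finally, $F$ is now a monoidal functor. So each $FU$ has duals, and so do its summands.
\end{proof}

\section{Tambara-Yamagami Categories}\label{sec_TY}

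We recall the category from which everything will descend. Let $(\Lambda,p)$ be a discriminant form and put $s=B_p$, so that
\begin{equation}\label{eq_ps}
p(v+w)=p(v)p(w)s(v,w),\qquad p(-v)=p(v),\qquad s(v,v)=p(v)^2.
\end{equation}
Choose $\eps=\pm1$, a root $\alpha$ of $\alpha^2=\eps|\Lambda|^{-1/2}\sum_vp(v)^{-1}$, and $\beta=\pm\alpha^{-1}$. Note that $|\alpha|=1$ because $p$ is nondegenerate.

The category $\cT$ has simple objects $\C_v$, $v\in\Lambda$, and $\X$, with
\[
\C_v\otimes\C_w=\C_{v+w},\qquad\C_v\otimes\X=\X\otimes\C_v=\X,\qquad\X\otimes\X=\bigoplus_{t\in\Lambda}\C_t.
\]
The associator is the identity except in three cases. On $(\C_v,\X,\C_w)$ it is $s(v,w)$. On $(\X,\C_v,\X)$ it is $s(v,t)$ on the summand $\C_t$. On $(\X,\X,\X)$ it has the entry $\eps|\Lambda|^{-1/2}s(t,r)^{-1}$ from $\C_t\otimes\X$ to $\X\otimes\C_r$. As $s$ is a symmetric, nondegenerate bicharacter, this is a fusion category \cite[Theorem~3.2]{TY98}.

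Let $g\C_v=\C_{-v}$ and $g\X=\X$, with $\tau$ and $T_2$ the identity. Put
\begin{gather*}
c_{\C_v,\C_w}=s(v,w),\qquad c_{\C_v,\X}=c_{\X,\C_v}=p(v)^{-1},\qquad c_{\X,\X}=\alpha\,p(t)\text{ on }\C_t,\\
\theta_{\C_v}=p(v)^2,\qquad\theta_\X=\beta.
\end{gather*}

\begin{prop}[\cite{Gal22}]\label{prop_TY}
With these data, $\cT$ is a braided $G$-crossed fusion category with a twist.
\end{prop}
The form $p^2$ may be degenerate here. We include the verification, as it is short.
\begin{proof}
All scalars are invariant under negating all group elements, so $g$ preserves $\ass$, $c$ and $\theta$. For three invertible objects the hexagons say that $s$ is a bicharacter. In the mixed cases, after cancelling common factors, they are the following consequences of \eqref{eq_ps}. In the last three rows we consider the summand $\C_t$ of the triple product.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
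&hexagon \eqref{eq_hex1}&hexagon \eqref{eq_hex2}\\
\midrule
$v,w,\X$&$s(w,v)=s(v,w)$&$p(v+w)=p(v)p(w)s(v,w)$\\
$v,\X,w$&$s(v,w)=s(v,w)$&$s(v,w)^{-1}=s(v,-w)$\\
$\X,v,w$&$p(v+w)=p(v)p(w)/s(-v,w)$&$s(-w,v)^{-1}=s(v,w)$\\
$v,\X,\X$&$s(v,t-v)=s(v,t)/p(v)^2$&$p(t)/s(v,t)=p(t-v)/p(v)$\\
$\X,v,\X$&$s(v,t)p(t)=p(t+v)/p(v)$&$p(t)/s(v,t)=p(t-v)/p(v)$\\
$\X,\X,v$&$s(-v,t)p(t)=p(t-v)/p(v)$&$s(t-v,v)=s(v,t)/p(v)^2$\\
\bottomrule
\end{tabular}
\end{center}
For $(\X,\X,\X)$ the two hexagons read
\[
|\Lambda|^{-1}\sum_{v}\frac{s(v,r\mp t)}{p(v)}=\eps|\Lambda|^{-1/2}\alpha^2p(r\mp t).
\]
They hold because $s(v,w)/p(v)=p(w)/p(v-w)$. Finally, \eqref{eq_twist} is the square of the first identity in \eqref{eq_ps} for two invertible objects, is $p(v)^2p(v)^{-2}=1$ for a mixed pair, and is $\alpha^2\beta^2=1$ for $(\X,\X)$.
\end{proof}

\section{$\Z_2$-Crossed Extensions for Even Groups}\label{sec_even}

We now state and prove the first part of the main result. Fix a discriminant form $(\Gamma,Q)$ and put $H=\Gamma/2\Gamma$. The letters $x,y,z$ denote elements of $H$. An element of $\Gamma$ stands for its class in $H$ wherever an element of $H$ is required.

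\subsection{Input Data}

\begin{defi}\label{def_admissible}
An \emph{admissible datum} consists of a symmetric function $\sigma\colon\Gamma\times\Gamma\to\C^\times$ with $\sigma(0,\cdot)=1$, a function $\omega\colon H\times\Gamma\times\Gamma\to\{\pm1\}$ that is multiplicative in its first argument, a function $q\colon\Gamma\to\C^\times$ and a class $\delta\in H$, such that
\begin{align}
\sigma(a+b,c)&=\sigma(a,c)\sigma(b,c)\,\omega(c,a,b),\label{eq_A1}\\
q(a+b)&=q(a)q(b)\sigma(a,b)\,\omega(a+b+\delta,a,b),\label{eq_A2}\\
q(a)^2&=\sigma(a,a)=Q(a).\label{eq_A3}
\end{align}
Its \emph{Gauss sum} is $\gamma=|2\Gamma|^{-1/2}\sum_{a\in\delta}q(a)^{-1}$.
\end{defi}

\begin{ex}\label{ex_lattice}
Let $P$ be a free abelian group of finite rank with a symmetric bilinear form $\langle\cdot,\cdot\rangle$ with values in $\Q$. Suppose that $\Gamma=P/L$ with $L\subset2P$ and $Q(v+L)=\e(\langle v,v\rangle/2)$. For instance, $L$ may be a strongly even lattice and $P=L^*$.

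Then $H=P/2P$, $\langle P,L\rangle\subset\Z$ and $\langle L,L\rangle\subset2\Z$. The pairing $\e(\langle v,\lambda\rangle/2)$ between $P/2P$ and $L/2L$ is perfect. Indeed, the two groups have the same order, and if $\lambda$ pairs trivially, then $\lambda/2\in P$ represents an element of the radical of $B_Q$, so $\lambda\in2L$. Hence the character $\lambda\mapsto\e(\langle\lambda,\lambda\rangle/4)$ of $L/2L$ is the pairing with a unique $\delta\in H$.

Choose representatives $\hat a\in P$ with $\hat0=0$ and put $\ell(a,b)=\hat a+\hat b-\widehat{a+b}\in L$. Define
\[
\sigma(a,b)=\e(\langle\hat a,\hat b\rangle/2),\quad\omega(c,a,b)=\e(\langle\hat c,\ell(a,b)\rangle/2),\quad q(a)=\e(\langle\hat a,\hat a\rangle/4).
\]
Substituting $\widehat{a+b}=\hat a+\hat b-\ell(a,b)$ gives \eqref{eq_A1} and \eqref{eq_A2}, and \eqref{eq_A3} is clear. We call this the \emph{lattice datum}.
\end{ex}

\begin{lem}\label{lem_exists}
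Every discriminant form has an admissible datum.
\end{lem}
\begin{proof}
Admissible data multiply over orthogonal sums, so we may treat the odd part and the $2$-part of $\Gamma$ separately. If $|\Gamma|=2m-1$, take $\sigma=B_Q^m$, $q=Q^m$, $\omega=1$ and $\delta=0$.

If $\Gamma$ is a $2$-group, write $\Gamma=P/L$ with $P=\bigoplus_j\Z e_j$ and $L=\bigoplus_jn_j\Z e_j$, where all $n_j$ are even. Choose the rational numbers $\langle e_j,e_k\rangle$ so that $\e(\langle e_j,e_j\rangle/2)=Q(e_j)$ and $\e(\langle e_j,e_k\rangle)=B_Q(e_j,e_k)$. Then Example~\ref{ex_lattice} applies.
\end{proof}

\subsection{Main Statement}

Fix an admissible datum, a sign $\eps$, a root $\alpha$ of $\alpha^2=\eps\gamma$, and $\beta=\pm\alpha^{-1}$. (Lemma~\ref{lem_cover} shows that $\gamma\ne0$.) Let $\cD=\Vect_\Gamma\oplus\Vect_H$ have the simple objects $\C_a$ and $\X^x$, with
\[
\C_a\otimes\C_b=\C_{a+b},\qquad\C_a\otimes\X^x=\X^x\otimes\C_a=\X^{x+a},\qquad\X^x\otimes\X^y=\bigoplus_{t\in x+y+\delta}\C_t.
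\]
Put $g\C_a=\C_{-a}$, $g\X^x=\X^x$, $T_2=\id$, $\theta_{\C_a}=Q(a)$ and $\theta_{\X^x}=\beta$. The remaining structure is given in Table~\ref{tab_data}, where $a$ abbreviates $\C_a$ and $x$ abbreviates $\X^x$.

\begin{table}[ht]
\caption{Structure morphisms of $\cD$.}\label{tab_data}
\small
\begin{tabular}{@{}llll@{}}
\toprule
$\ass_{a,b,c}$&$\omega(a,b,c)$&$\tau_{a,b}$&$\omega(a,b,-b)$\\
$\ass_{x,a,b}$&$\omega(x+\delta,a,b)$&$\tau_{a,x}$&$\omega(a+x,a,-a)$\\
$\ass_{a,x,b}$&$\sigma(a,b)$&$\tau_{x,a}$&$\omega(x+\delta,a,-a)$\\
$\ass_{a,b,x}$&$\omega(a+b+x,a,b)$&$\tau_{x,y}$&$\omega(x,t,-t)$ on $g\C_t$\\
$\ass_{x,y,a}$&$\omega(x,t,a)$ on $\C_{t+a}$&$c_{a,b}$&$\sigma(a,b)$\\
$\ass_{x,a,y}$&$\sigma(a,t)$ on $\C_t$&$c_{a,x}$&$q(a)^{-1}$\\
$\ass_{a,x,y}$&$\omega(a+x,a,t)$ on $\C_{a+t}$&$c_{x,a}$&$q(a)^{-1}\omega(a+x,a,-a)$\\
$\ass_{x,y,z}$&$\eps|2\Gamma|^{-1/2}\sigma(t,r)^{-1}$&$c_{x,y}$&$\alpha\,q(t)$ on $\C_t$\\
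&from $\C_t\otimes\X^z$ to $\X^x\otimes\C_r$&&\\
\bottomrule
\end{tabular}
\end{table}

\begin{rem}
For the lattice datum, these are the formulae in Section~6.2 of \cite{GLM24a}, with the character $\chi$ there written as $\e(\langle\hat x,\cdot\rangle/2)$. By Conclusion~6.2 there, they are the defining data of \cite{GLM24b}. We take them as the definition and write $\cD=\LM(\Gamma,\sigma,\omega,\delta,\eps\,|\,q,\alpha,\beta)$. Conditions \eqref{eq_A1} and \eqref{eq_A2} lose no generality: they are the pentagon for $(a,b,x,c)$ and the hexagon \eqref{eq_hex2} for $(a,b,x)$.
\end{rem}

\begin{thm}\label{thm_even}
For all choices above, $\cD$ is a $\Z_2$-crossed ribbon fusion category with neutral component $\Vect_\Gamma^Q$. Its quantum dimensions are $\dim\C_a=1$ and $\dim\X^x=\eps\alpha\beta|2\Gamma|^{1/2}$. In particular, it is positive if and only if $\alpha\beta=\eps$.
\end{thm}

\subsection{The Finite Cover}

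By \eqref{eq_A1}, each $\omega(x,\cdot,\cdot)$ is a normalised, symmetric $2$-cocycle. Hence $\Lambda=\Gamma\times\Hom(H,\{\pm1\})$ is an abelian group under
\[
(a,i)+(b,j)=\bigl(a+b,\;i\,j\,\omega(\cdot,a,b)\bigr).
\]
We pull back functions on $\Gamma$ or $H$ to $\Lambda$ without changing notation. For $v=(a,i)$, put $[x,v]=i(x)\in\{\pm1\}$. This symbol is multiplicative in $x$, we have $[x,0]=1$, and the group law says that
\begin{equation}\label{eq_key}
\boxed{[x,v]\,[x,w]\,[x,v+w]=\omega(x,v,w).}
\end{equation}
Define
\begin{equation}\label{eq_sp}
s(v,w)=\sigma(v,w)[v,w][w,v],\qquad p(v)=q(v)[v+\delta,v].
\end{equation}

\begin{lem}\label{lem_cover}
The pair $(\Lambda,p)$ is a discriminant form with $B_p=s$ and $p^2=Q$, and $|\Lambda|^{-1/2}\sum_vp(v)^{-1}=\gamma$.
\end{lem}
\begin{proof}
By \eqref{eq_A1} and \eqref{eq_key}, the two signs $\omega(u,v,w)$ in $s(v+w,u)$ cancel. So $s$ is a symmetric bicharacter. By \eqref{eq_A2} and \eqref{eq_key},
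\[
p(v+w)=q(v)q(w)\sigma(v,w)[v+w+\delta,v][v+w+\delta,w]=p(v)p(w)s(v,w).
\]
As $p(v)^2=Q(v)=s(v,v)$, taking $w=-v$ gives $p(-v)=p(v)$. Thus $p$ is a quadratic form.

Squaring the displayed identity gives $s^2=B_Q$. An element $v$ of the radical of $s$ therefore has the form $(0,i)$. Then $s(v,w)=i(w)$ for all $w$, so $v=0$.

Finally, for fixed $a\in\Gamma$, orthogonality of characters gives
\begin{equation}\label{eq_orth}
\sum_{v\mapsto a}[x,v]=\begin{cases}|H|&\text{if }x=0,\\0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad|H|\,|\Lambda|^{-1/2}=|2\Gamma|^{-1/2},
\end{equation}
the second identity because $|\Lambda|=|2\Gamma||H|^2$. Taking $x=a+\delta$ gives the Gauss sum.
\end{proof}

\begin{rem}\label{rem_milgram}
For the lattice datum of a positive-definite, strongly even lattice $L$ of rank $d$, the map $\hat a+\lambda\mapsto(a,\e(\langle\cdot,\lambda\rangle/2))$ identifies $L^*\!/2L$ with $\Lambda$, and $p(v)=\e(\langle v,v\rangle/4)$. After dividing by $\sqrt2$, this is the discriminant form of the even lattice $\sqrt2L$. Milgram's formula \cite[Appendix~4]{MH73} gives $|\Lambda|^{-1/2}\sum_vp(v)=\e(d/8)$, so $\gamma=\e(-d/8)$.
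\end{rem}

\subsection{Proof of Theorem~\ref{thm_even}}

By Lemma~\ref{lem_cover}, the data $(\Lambda,p,\eps,\alpha,\beta)$ define a category $\cT$ as in Section~\ref{sec_TY}. We apply Lemma~\ref{lem_descent} to the functor
\[
F\C_{(a,i)}=\C_a,\qquad F\X=\bigoplus_{x\in H}\X^x.
\]
It commutes with $g$, and $F(\theta)=\theta$ because $p^2=Q$. Define $J$ on summands by
\begin{equation}\label{eq_J}
J_{v,w}=[v,w],\quad J_{v,x}=[v+x,v],\quad J_{x,v}=[x+\delta,v],\quad J_{x,y}^t=|H|^{-1/2}[x,t].
\end{equation}
The last scalar is the entry from the summand $\C_a$ of $\X^x\otimes\X^y$ to the summand $F\C_t$ of $F(\X\otimes\X)$, for $t\in\Lambda$ lying over $a$. For fixed $a$, the label $y$ is determined by $x$, and the matrix $([x,t])$ is the character table of $H$. So $J$ is invertible. It is the identity when one argument is $\unit$.

It remains to check the first three equations in \eqref{eq_descent}. In every case except the associator on $(\X,\X,\X)$, each matrix entry on either side is a single term. The equation then says that the scalar in $\cD$ is the scalar in $\cT$ times the signs that $J$ contributes to the two sides. Table~\ref{tab_signs} lists these signs, omitting the common factor $|H|^{-1/2}$. The label $t$ satisfies $t\in x+y+\delta$, except in the sixth row, where $t\in x+v+y+\delta$.

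\begin{table}[ht]
\caption{The signs in \eqref{eq_descent}.}\label{tab_signs}
\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
&left-hand side&right-hand side&product\\
\midrule
$\ass_{u,v,w}$&$[u,v][u+v,w]$&$[v,w][u,v+w]$&$\omega(u,v,w)$\\
$\ass_{x,v,w}$&$[x+\delta,v][x+v+\delta,w]$&$[v,w][x+\delta,v+w]$&$\omega(x+\delta,v,w)$\\
$\ass_{v,x,w}$&$[v+x,v][v+x+\delta,w]$&$[x+\delta,w][v+x+w,v]$&$[v,w][w,v]$\\
$\ass_{v,w,x}$&$[v,w][v+w+x,v+w]$&$[w+x,w][v+w+x,v]$&$\omega(v+w+x,v,w)$\\
$\ass_{x,y,v}$&$[x,t][t,v]$&$[y+\delta,v][x,t+v]$&$\omega(x,t,v)$\\
$\ass_{x,v,y}$&$[x+\delta,v][x+v,t]$&$[v+y,v][x,t]$&$[v,t][t,v]$\\
$\ass_{v,x,y}$&$[v+x,v][v+x,v+t]$&$[x,t][v,t]$&$\omega(v+x,v,t)$\\
\midrule
$\tau_{v,w}$&$[v,w]$&$[v,-w]$&$\omega(v,w,-w)$\\
$\tau_{v,x}$&$[v+x,v]$&$[v+x,-v]$&$\omega(v+x,v,-v)$\\
$\tau_{x,v}$&$[x+\delta,v]$&$[x+\delta,-v]$&$\omega(x+\delta,v,-v)$\\
$\tau_{x,y}$&$[x,t]$&$[x,-t]$&$\omega(x,t,-t)$\\
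\midrule
$c_{v,w}$&$[v,w]$&$[w,v]$&$[v,w][w,v]$\\
$c_{v,x}$&$[v+x,v]$&$[x+\delta,v]$&$[v+\delta,v]$\\
$c_{x,v}$&$[x+\delta,v]$&$[v+x,-v]$&$[v+\delta,v]\,\omega(v+x,v,-v)$\\
$c_{x,y}$&$[x,t]$&$[y,t]$&$[t+\delta,t]$\\
\bottomrule
\end{tabular}
\end{table}

Each product is obtained from multiplicativity in the first argument and at most one use of \eqref{eq_key}. By \eqref{eq_sp}, the factor $[v,w][w,v]$ turns $s$ into $\sigma$, and $[v+\delta,v]$ turns $p$ into $q$. So multiplying the scalars of $\cT$ by the last column gives exactly Table~\ref{tab_data}.

For $(\X,\X,\X)$, fix the summand $\C_a\otimes\X^z$ of $(\X^x\otimes\X^y)\otimes\X^z$, so $a\in x+y+\delta$. Consider its entry into the summand $F(\X\otimes\C_r)$, $r\in\Lambda$. Omitting $|H|^{-1/2}$ again, the left-hand side is
\[
\eps|\Lambda|^{-1/2}\sum_{t\mapsto a}s(t,r)^{-1}[x,t][a+z,t]
=\eps|\Lambda|^{-1/2}\sigma(a,r)^{-1}[a,r]\sum_{t\mapsto a}[r+y+z+\delta,t].
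\]
By \eqref{eq_orth}, this is $\eps|2\Gamma|^{-1/2}\sigma(a,r)^{-1}[a,r]$ if $r\in y+z+\delta$, and zero otherwise. The right-hand side is the same, since there $J$ contributes $[y,r][x+\delta,r]=[a,r]$.

Hence $\cD$ is a braided $G$-crossed fusion category with a twist. Its neutral component is pointed with self-braiding and twist $Q$. It is therefore $\Vect_\Gamma^Q$ with the standard ribbon structure, for which $\dim\C_a=1$.

The dual of $\X^x$ is $\X^{x+\delta}$. If $\coev$ is the inclusion of $\C_0$, the $(0,0)$-entry of the associator shows that $\ev$ is $\eps|2\Gamma|^{1/2}$ times the projection onto $\C_0$. Since $\tau_{x,y}$ is $1$ on $\C_0$, the identification of $g(U^*)$ with $(gU)^*$ is the identity for $U=\X^x$. Both sides of the ribbon condition are thus equal to $\beta$. Finally, $q(0)=1$ by \eqref{eq_A2}, so $\dim\X^x=\eps|2\Gamma|^{1/2}\alpha\beta$.\qed

\section{Recognising the Extension by Its Twist}\label{sec_twist}

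The permutation of the simple objects does not determine a categorical action. We show that the missing information is contained in the twist. Say that the twist of $\cC$ has \emph{constant square} $\Theta\in\C^\times$ if
\[
\theta_{gX}\circ\theta_X=\Theta\cdot T_2(X)\quad\text{for all }X\in\cC_g.
\]
For fixed admissible datum and $\alpha$, write $\cD_\eps$ for the positive category of Theorem~\ref{thm_even}. Its twist has constant square $\beta^2=\eps/\gamma$.

Throughout this section, $\cC$ is a positive $G$-crossed ribbon fusion category with $\cC_1\cong\Vect_\Gamma^Q$ and $g\C_a\cong\C_{-a}$, whose twist has constant square $\Theta$. By positivity, $\theta_{\C_a}=Q(a)$.

\begin{lem}\label{lem_T2}
Let $A=\C_a$ and let $f\colon gA\otimes A\to\unit$ be an isomorphism. Then
\begin{equation}\label{eq_T2}
g(f)\circ\tau^{-1}_{gA,A}\circ(T_2(A)\otimes1_{gA})=Q(a)\,f\circ c_{A,gA}.
\end{equation}
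\end{lem}
\begin{proof}
The statement is invariant under equivalence, so we may assume that $\cC$ is strict. Put $B=gA$ and fix a nonzero $X\in\cC_g$. For $U\in\cC_1$, let
\[
M_U=c_{X,U}\circ c_{U,X}\colon U\otimes X\to gU\otimes X.
\]
By \eqref{eq_twist}, $\theta_{U\otimes X}=Q(a)(1\otimes\theta_X)M_U$ for $U=A,B$. Applying the twist twice to $B\otimes X$ and using naturality, we get $\Theta=Q(a)^2\Theta\,M_AM_B$. Hence $M_AM_B=Q(a)^{-2}$.

The hexagons give $M_{B\otimes A}=(1_A\otimes c_{X,A})(M_B\otimes1_A)(1_B\otimes c_{A,X})$. By naturality of $c_{A,-}$, and since $c_{A,A}=Q(a)$,
\begin{align*}
M_{B\otimes A}(c_{A,B}\otimes1_X)&=(1_A\otimes c_{X,A})(M_B\otimes1_A)\,c_{A,B\otimes X}\\
&=(1_A\otimes c_{X,A})\,c_{A,A\otimes X}\,(1_A\otimes M_B)\\
&=Q(a)\,1_A\otimes M_AM_B=Q(a)^{-1}.
\end{align*}
Now compose with $g(f)\otimes1_X$. Naturality of $M$ gives $(g(f)\otimes1_X)M_{B\otimes A}=f\otimes1_X$. Therefore $f\circ c_{A,B}=Q(a)^{-1}g(f)$.
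\end{proof}

\begin{prop}\label{prop_recognise}
For every admissible datum on $(\Gamma,Q)$, the number $\eps=\Theta\gamma$ is a sign, and $\cC\cong\cD_\eps$ as $G$-crossed ribbon categories, for either choice of $\alpha$.
\end{prop}
\begin{proof}
Identify $\cC_1$ with the common neutral component of $\cD_{+1}$ and $\cD_{-1}$. It then carries two $G$-actions, one from $\cC$ and one from $\cD_{\pm1}$. The two functors $g$ agree on simple objects up to isomorphism, so their tensor structures differ by a $2$-cocycle on $\Gamma$. This cocycle is symmetric because both functors are braided. As $\C^\times$ is divisible, it is a coboundary. So the two functors are monoidally isomorphic, and we identify them.

Both actions satisfy \eqref{eq_T2}, which determines $T_2$ from $(g,\tau)$. Hence the two actions coincide.

By Lemma~\ref{lem_positive}, the square of the twist is an invariant of the underlying braided $G$-crossed category. Thus $\cD_{+1}$ and $\cD_{-1}$ are inequivalent, and by Theorem~\ref{thm_ENO}, $\cC$ is equivalent to one of them. The equivalence preserves the twists, again by Lemma~\ref{lem_positive}, so $\Theta=\eps/\gamma$.
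\end{proof}

\section{Reflection Orbifolds of Lattices}\label{sec_VOA}

We now prove the second part of the main result. Let $L$ be a positive-definite, even lattice of rank $d\geq1$ with discriminant form $(\Gamma,Q)$. Let $g$ be a lift of $-\id$ to $\V_L$; all such lifts are conjugate and have order $2$. We use the following standard facts.

\begin{enumerate}
\item\label{fact_1} $\Rep(\V_L)\cong\Vect_\Gamma^Q$ as braided categories, with simple objects $\V_{a+L}$ \cite{Don93,DL93}. As $g$ negates the Heisenberg weights, $g\V_{a+L}\cong\V_{-a+L}$.
\item\label{fact_2} Every irreducible $g$-twisted $\V_L$-module has its $L_0$-eigenvalues in $d/16+\frac12\Z_{\geq0}$ \cite{Don94,DL96}.
\item\label{fact_3} $\V_L^G$ is strongly rational \cite{Miy15,CM16}, so $\Rep(\V_L^G)$ is modular with twist $\e(L_0)$ \cite{Hua08}. The category $\Rep^G(\V_L)$ is the category of modules over the algebra $\V_L$ in $\Rep(\V_L^G)$. It is a $G$-crossed ribbon fusion category with equivariantisation $\Rep(\V_L^G)$; see \cite[Main Theorem~1]{McR21} and \cite[Theorem~4.2]{Kir04}. Here $g$ changes only the action of $\V_L$ on a module, and $T_2=\id$. The braiding and twist are induced from $\Rep(\V_L^G)$, so the twist is again $\e(L_0)$.
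\item\label{fact_4} If all irreducible modules of a strongly rational vertex operator algebra, other than the algebra itself, have positive conformal weight, then all quantum dimensions are positive \cite{DJX13,DLN15}.
\end{enumerate}

\begin{thm}\label{thm_lattice}
For every admissible datum on $(\Gamma,Q)$, the number $\eps=\e(d/8)\gamma$ is a sign, and
\[
\Rep^G(\V_L)\cong\LM(\Gamma,\sigma,\omega,\delta,\eps\,|\,q,\alpha,\eps/\alpha)
\]
as $\Z_2$-crossed ribbon fusion categories, for either root $\alpha$ of $\alpha^2=\e(-d/8)$. Consequently, $\Rep(\V_L^G)$ is the equivariantisation of the right-hand side. If $L$ is strongly even and the datum is the lattice datum, then $\eps=+1$.
\end{thm}
\begin{proof}
By \eqref{fact_3}, every irreducible $\V_L^G$-module occurs in an untwisted or twisted $\V_L$-module. By \eqref{fact_1} and \eqref{fact_2}, its conformal weight is positive unless it is $\V_L^G$. So the dimensions in $\Rep(\V_L^G)$ are positive by \eqref{fact_4}. For simple $U\in\Rep^G(\V_L)$, the object $U\oplus gU$ underlies an object of the equivariantisation, which has dimension $2\dim U$. Hence $\Rep^G(\V_L)$ is positive.

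By \eqref{fact_2} and \eqref{fact_3}, its twist has constant square $\e(2L_0)=\e(d/8)$. With \eqref{fact_1}, Proposition~\ref{prop_recognise} now gives the equivalence, and $\alpha^2=\eps\gamma=\e(-d/8)$. In the strongly even case, $\gamma=\e(-d/8)$ by Remark~\ref{rem_milgram}, so $\eps=+1$.
\end{proof}

\end{document}
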